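\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bT}{\mathbb T}
\newcommand{\bN}{\mathbb N}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Davis and Garsia Inequalities for Product Perturbations of Hardy Martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
P.~F.~X.~M\"uller proved Davis and Garsia inequalities (DGI) for dyadic
perturbations of Hardy martingales in $L^1$. We determine all product
sigma-algebras under whose perturbations DGI are stable in $L^p$, $0<p<2$.
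The estimates are linear in the distance to the perturbation. Up to a factor
depending on $p$, their best constant is the one for martingales with
independent increments. The corresponding distance estimate holds for
$0<p<\infty$. As an application we extend Bourgain's embedding of $L^1$ into
$L^1/H^1_0$: the space $L^p$ embeds into $L^p/H^p_0$ for every $0<p<1$.
The Appendix shows that our criterion cannot be replaced by the $L^1$
distance estimate in each single coordinate.
\end{abstract}

\tableofcontents

\section{Introduction}
After fixing notation, we recall what is known about dyadic perturbations.
We then describe our results and the steps of their proof.

\subsubsection*{Notation and Classical Tools}
Let $m$ be the normalized measure on $\bT$ and $\bP$ the product measure on
$\bT^\bN$. The first $k$ coordinates generate $\cF_k$, and $\bE_k$ is the
associated conditional expectation. Throughout, $0<p<\infty$, and $c,C$ are
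positive constants that depend on $p$ only.

\paragraph{Hardy martingales.}
Our martingales $F=(F_k)_{k=0}^n$ are finite, belong to $L^1\cap L^p$, and
start at $F_0=0$. We identify $F$ with $F_n$ and write $F^*=\max_k|F_k|$ and
$\Delta F_k=F_k-F_{k-1}$. We call $F$ a Hardy martingale if for almost every
$x$ the functions
$$f_k^x(\zeta)=\Delta F_k(x_1,\dots,x_{k-1},\zeta),\qquad \zeta\in\bT,$$
belong to $H^1_0(\bT)$. We use the submean inequality in the following form.
If $U$ is subharmonic on $\bC$ and bounded above by a multiple of $1+|w|^r$,
then
\begin{equation}\label{sub}
U(0)\le\int_\bT U(h)\,dm,\qquad h\in H^1_0\cap L^r .
\end{equation}

\paragraph{Product sigma-algebras.}
Let $\cS_1,\cS_2,\dots$ be arbitrary sigma-algebras of Borel subsets of $\bT$.
Their product $\cD$ is generated by the sets $\{x_k\in S\}$ with $S\in\cS_k$.
A \emph{product perturbation} of $F$ is a function $F-D$ with $D\in L^p(\cD)$.
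Constants are $\cD$ measurable, so the normalization $F_0=0$ is harmless.
Put $\sigma(\zeta)=1$ if $\Re\zeta\ge0$ and $\sigma(\zeta)=-1$ otherwise, and
let $\sigma_k=\sigma(x_k)$. In the \emph{dyadic} case every $\cS_k$ is
generated by $\sigma$.

\paragraph{Martingale norms.}
Let $\|G\|_{H^p}=\|(\sum|\Delta G_k|^2)^{1/2}\|_p$ and
$$\|G\|_{\cP_p}=\Big\|\Big(\sum\bE_{k-1}|\Delta G_k|^2\Big)^{1/2}\Big\|_p,
\qquad \|G\|_{\cA_p}=\Big(\sum\bE|\Delta G_k|^p\Big)^{1/p}.$$
Every martingale satisfies the classical inequalities (see \cite{burk,bg})
\begin{align}
\|G\|_p+\|G\|_{H^p}&\le C\min\{\|G\|_{\cP_p},\|G\|_{\cA_p}\},&&0<p\le2,
\label{low}\\
c\|G\|_p\le\|G\|_{\cP_p}+\|G\|_{\cA_p}&\le C\|G\|_p,&&2\le p<\infty.
\label{high}
\end{align}

\paragraph{An Orlicz functional.}
Put $\phi_p(w)=(1+|w|^2)^{p/2}-1$. This is comparable to $|w|^2$ for
$|w|\le1$ and to $|w|^p$ for $|w|\ge1$. We have
\begin{equation}\label{phi}
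\phi_p(v+w)\le C(\phi_p(v)+\phi_p(w)),\qquad
\phi_p(tw)\le t^{\min(p,2)}\phi_p(w)\quad(0\le t\le1),
\end{equation}
and the Laplacian satisfies
\begin{equation}\label{lap}
\nabla^2\phi_p(w)=p(1+|w|^2)^{p/2-2}(2+p|w|^2)\ge c\,\phi_p(w)/|w|^2 .
\end{equation}
For a finite sequence $(v_k)$ in $L^p(\bT)$ let
$$[(v_k)]=\inf\Big\{\lambda>0:\sum_k\int_\bT\phi_p(v_k/\lambda)\,dm\le1\Big\}.$$
Such functionals are familiar from the study of independent sums \cite{js}.
For a martingale $M$ on a product space, where $\bE_{k-1}$ below means
integration in the $k$-th variable, define the random variable
$$N(M)=\inf\Big\{\lambda>0:\sum_k\bE_{k-1}\phi_p(\Delta M_k/\lambda)\le1\Big\}.$$
Thus $N(F)(x)=[(f_k^x)]$. In this notation \eqref{high} reads
\begin{equation}\label{highN}
c\|M\|_p\le\|N(M)\|_p\le C\|M\|_p,\qquad 2\le p<\infty .
\end{equation}

\subsubsection*{Earlier Work on Dyadic Perturbations}
M\"uller \cite{m1} showed that a Hardy martingale splits into Hardy
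martingales, $F=G+B$, with $\|G\|_{\cP_1}+\|B\|_{\cA_1}\le C\|F\|_1$.
The main results of \cite{m2}, Theorems 4.3 and 4.4, treat a dyadic
perturbation $D$. With $D_k=\bE_kD$, they provide a splitting such that
\begin{equation}\label{old1}
|\Delta G_k|\le C_0|F_{k-1}-D_{k-1}|,\qquad \|B\|_{\cA_1}\le C\|F-D\|_1,
\end{equation}
\begin{equation}\label{old2}
\|T(G-D)\|_{\cP_1}\le C\|F-D\|_1^{1/2}\|F-D\|_{H^1}^{1/2},\qquad
\|G\|_{\cP_1}\le C\|F\|_1+C\|D\|_{H^1}.
\end{equation}
Here $T(M)=\Im\sum w_{k-1}\Delta M_k$ and
$w_k=\overline{(F_k-D_k)}/|F_k-D_k|$. Combined with estimates for cosine
martingales and an inequality of Garnett--Jones type, these yield Bourgain's
distance estimate \cite{b1},
\begin{equation}\label{bour}
\|F\|_1\le C\|F-D\|_1 ,
\end{equation}
and with it his embedding of $L^1$ into $L^1/H^1_0$. The cosine estimates are
the subject of \cite{m4}, and vector valued decompositions that of \cite{m3}.
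See also \cite[Chapter 3]{book}. The proofs of \eqref{bour} in \cite{b1,m2}
use convexity and the symmetry $\sigma(\zeta)=\sigma(\bar\zeta)$.

\subsubsection*{Stability under Product Perturbations}
Let $K_p(\cD)\in[1,\infty]$ be the least $K$ such that
\begin{equation}\label{K}
\Big\|\sum_{k=1}^nh_k(x_k)\Big\|_p\le K\Big\|\sum_{k=1}^n(h_k-s_k)(x_k)\Big\|_p
\end{equation}
for all $n$, all $h_k\in H^1_0\cap L^p$ and all $s_k\in L^p(\cS_k)$. This is
the distance estimate for independent increments. Our main result,
Theorem \ref{main}, says that it controls the general case.
\emph{For $0<p<2$ every Hardy martingale splits into Hardy martingales,
$F=G+B$, such that for every product sigma-algebra $\cD$ with
$K_p(\cD)<\infty$,}
\begin{equation}\label{new}
\|G\|_{\cP_p}+\|B\|_{\cA_p}\le C\,K_p(\cD)\,\|F-D\|_p,\qquad D\in L^p(\cD).
\end{equation}
For each $\cD$ the constant is optimal up to a factor depending on $p$, and
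no such estimate holds if $K_p(\cD)=\infty$. If the $\cS_k$ are generated by
partitions into at most $J$ sets, of any shape and measure, then
$K_p(\cD)\le e^{CJ}$.

For $p=1$ and dyadic $\cD$, inequality \eqref{new} can also be obtained by
combining \eqref{bour} with \cite{m1}. For $p>1$ the distance estimate is
accessible through Burkholder's inequalities. The substance of the theorem
lies in general $\cD$ at $p=1$, and in the range $0<p<1$, where to our
knowledge even the dyadic case is new. The proof does not use \eqref{bour}.
It has four steps.
\begin{enumerate}
\item Let $x,x'$ be conditionally independent copies given $\cD$, and put
$X_k=F_k(x)-F_k(x')$. Then $\|X^*\|_p\le C\|F-D\|_p$
(Theorem \ref{maximal}). This is the key step.
\item The differences of $X$ are sums of an analytic and a symmetric term.
This gives $\|N(X)\|_p\le C\|X^*\|_p$, also for $p<1$ (Theorem \ref{orlicz}).
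\item Freezing $(x,x')$ and applying \eqref{K} gives the pointwise bound
$N(F)\le CK_p(\cD)N(X)$.
\item Analytic truncation gives
$\|G\|_{\cP_p}+\|B\|_{\cA_p}\le C\|N(F)\|_p$ (Theorem \ref{split}).
\end{enumerate}

\subsubsection*{The Embedding Theorem and the Limits of Stability}
From the case $J=2$ we deduce that $L^p$ embeds into $L^p/H^p_0$ for every
$0<p\le1$ (Theorem \ref{embed}). The distance estimate fails for $p=\infty$,
and \eqref{new} fails for the regular martingales of \cite{m2}. One might
hope that it is enough to assume \eqref{K} uniformly for single summands.
Theorem \ref{counter} shows that this is false.

\paragraph{Organization:}
Section \ref{s2} contains the martingale estimates and Section \ref{s3} the
function theory. The main theorem and the embedding are proved in
Section \ref{s4}. The Appendix gives the counterexample for single summands.

\section{Coupling and Maximal Functions}\label{s2}
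Let $(m^k_\omega)_{\omega\in\bT}$ be a regular conditional distribution of $m$
given $\cS_k$, and put
$$\mu_k=\int_\bT m^k_\omega\otimes m^k_\omega\,dm(\omega).$$
This is a symmetric probability on $\bT^2$ with marginals $m$. For
$S\in\cS_k$ we have $1_S(\zeta)=1_S(\zeta')$ for $\mu_k$-almost all
$(\zeta,\zeta')$. Let the pairs $(x_k,x_k')$ be independent with laws $\mu_k$.
Both $x$ and $x'$ then have law $\bP$. We keep the symbols $\bE$, $\bE_k$ on
this larger product space.

\subsubsection*{The Maximal Estimate}
\begin{theor}\label{maximal}
Let $0<p\le2$, let $\cD$ be any product sigma-algebra, and let $F$ be a Hardy
martingale. Then $X_k=F_k(x)-F_k(x')$ satisfies
$$\bE(X^*)^p\le16\,\bE|F-D|^p,\qquad D\in L^p(\cD).$$
\end{theor}
\begin{proof}
Fix $j\le n$. We continue the two pasts by one common future. Let $y$ have
law $\bP$ and be independent of $(x,x')$, and put
$$u=(x_1,\dots,x_j,y_{j+1},y_{j+2},\dots),\qquad
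u'=(x_1',\dots,x_j',y_{j+1},y_{j+2},\dots).$$
The sets $A$ with $1_A(u)=1_A(u')$ almost surely form a sigma-algebra, which
contains the generators of $\cD$. Hence $D(u)=D(u')$ almost surely. With
$Z=F-D$ we get
$$F(u)-F(u')=Z(u)-Z(u').$$
For fixed $(x,x')$, the sequence $F_k(u)-F_k(u')$, $j\le k\le n$, starts at
$X_j$, and its $k$-th difference belongs to $H^1_0$ as a function of $y_k$.
Let $q=p/2\le1$. Applying \eqref{sub} with $U(w)=|a+w|^q$ in the variables
$y_{j+1},\dots,y_n$ gives
$$|X_j|^q\le\bE_y|Z(u)-Z(u')|^q\le W_j(x)+W_j(x'),\qquad W_j=\bE_j|Z|^q .$$
Doob's $L^2$ inequality now yields
$\bE(X^*)^p\le4\,\bE\max_jW_j^2\le16\,\bE|Z|^p$.
\end{proof}

\paragraph{Comments:}
\begin{enumerate}
\item Subharmonicity and Doob's inequality are used here as in the maximal
estimate $\|F^*\|_p\le C\|F\|_p$ for Hardy martingales; see Garling
\cite{gar}. A randomization that fixes the dyadic sigma-algebra, namely
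$x_k\to\bar x_k$, already occurs in \cite{b1}.
\item Since $\bE(X_k\mid x)=F_k-\bE_\cD F_k$, the case $p=1$ gives
\begin{equation}\label{sixteen}
\bE\max_k|F_k-\bE_\cD F_k|\le16\,\|F-D\|_1 .
\end{equation}
The same proof works for Hardy martingales with values in any complex Banach
space.
\item Bourgain's estimate \eqref{bour} follows at once. In the dyadic case
put $Y=F-\bE_\cD F$. Then
$\Delta F_k=\Delta Y_k-\frac\pi2\,\bE_{k-1}(x_k\Delta Y_k)\,\sigma_k$.
L\'epingle's inequality \cite{lep} states that
$\bE(\sum|\bE_{k-1}v_k|^2)^{1/2}\le2\bE(\sum|v_k|^2)^{1/2}$ for adapted
$(v_k)$. It gives $\|F\|_{H^1}\le(1+\pi)\|Y\|_{H^1}$. By the theorem of
B.~Davis, $\|M\|_{H^1}$ is equivalent to $\bE M^*$ (see \cite{burk}), so
\eqref{sixteen} implies \eqref{bour}.
\end{enumerate}

\subsubsection*{From Maximal Functions to Martingale Differences}
\begin{theor}\label{orlicz}
Let $0<p<2$, let $F,F'$ be Hardy martingales, and put
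$X_k=F_k(x)-F'_k(x')$. Then $\|N(X)\|_p\le C\|X^*\|_p$.
\end{theor}
We first prove a one step estimate. Put $q=p/2$, so that $q<1$ and $q<p<2$.

\begin{lemma}\label{step}
There is $\delta=\delta(p)>0$ with the following property. If
$h,h'\in H^1_0$, the pair $(\zeta,\zeta')$ has law $\mu_k$, and
$\xi=h(\zeta)-h'(\zeta')$, then
$$\bE\phi_q(w+\xi)\ge\phi_q(w)+\tfrac12\bE\phi_q(\xi),\qquad|w|\le\delta .$$
\end{lemma}
\begin{proof}
Write $\phi=\phi_q$. Fix a smooth, odd, compactly supported
$\tau:\bC\to\bC$ with $\tau(v)=v$ for $|v|\le1$.

\emph{Step 1.} We show that
\begin{equation}\label{drift}
|\bE\tau(\xi)|\le C\,\bE\phi(\xi).
\end{equation}
Split $\xi=a+b$ with $a=(h-h')(\zeta)$ and $b=h'(\zeta)-h'(\zeta')$. Let
$(\zeta,\zeta',\zeta'')$ have law $\int(m^k_\omega)^{\otimes3}dm(\omega)$, so
that each pair has law $\mu_k$. Then $b$ has the law of
$\xi(\zeta,\zeta')-\xi(\zeta,\zeta'')$. By \eqref{phi},
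$\bE\phi(b)\le C\bE\phi(\xi)$, and hence also $\bE\phi(a)\le C\bE\phi(\xi)$.

The law of $b$ is symmetric, so $\bE\tau(b)=0$. By \eqref{lap},
$C\phi+\Re(e^{i\theta}\tau)$ is subharmonic for all $\theta$ when $C$ is large.
It vanishes at $0$, so \eqref{sub} gives $|\bE\tau(a)|\le C\bE\phi(a)$. Finally,
$$|\tau(a+b)-\tau(a)-\tau(b)|\le C(\phi(a)+\phi(b)),$$
because the left side is bounded and vanishes for $|a|,|b|\le1/2$. This proves
\eqref{drift}.

\emph{Step 2.} For $|w|\le1$ put
$R_w(v)=\phi(w+v)-\phi(w)-\phi(v)-\nabla\phi(w)\cdot\tau(v)$, where the dot is
the real scalar product. We claim that
$$|R_w(v)|\le C|w|\phi(v).$$
The function $R_w$ and its gradient vanish at $0$, and its second derivatives
are bounded by $C|w|$ on the unit disk. This settles $|v|\le1$. For $|v|>1$
use that $\phi$ is Lipschitz, $\phi(0)=0$ and $|\nabla\phi(w)|\le C|w|$.
Together with \eqref{drift} we obtain
$\bE\phi(w+\xi)\ge\phi(w)+(1-C|w|)\bE\phi(\xi)$.
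\end{proof}

\begin{proof}[Proof of Theorem \ref{orlicz}]
Consider the random functions
$\Theta_r(t)=\sum_k\bE_{k-1}\phi_r(\Delta X_k/t)$ of the parameter $t>0$.
On $\{\max_{j<k}|X_j|\le\delta t\}$ apply Lemma \ref{step} with $w=X_{k-1}/t$
and $\xi=\Delta X_k/t$. The sum over $k$ telescopes up to the first time that
$|X_k|>\delta t$, or up to $n$ if there is no such time. Hence
$$\bE\big(1_{\{X^*\le\delta t\}}\Theta_q(t)\big)\le2\,\bE\phi_q(X^*/t).$$
Integrate against $t^{p-1}dt$. As $q<p<2$, the right side becomes
$C\bE(X^*)^p$. On the left we use
$$\int_\lambda^\infty\phi_q(v/t)\,t^{p-1}dt\ge c\lambda^p\phi_p(v/\lambda),$$
which follows by integrating over $[l,2l]$ with $l=\max(\lambda,|v|)$.
For $\e>0$ and $\Lambda=\e+X^*/\delta$ this yields
$$\bE\big(\Lambda^p\Theta_p(\Lambda)\big)\le C\,\bE(X^*)^p .$$
By \eqref{phi}, $\Theta_p(\lambda)\le(\Lambda/\lambda)^p\Theta_p(\Lambda)$ for
$\lambda\ge\Lambda$. Therefore
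$N(X)^p\le\Lambda^p+\Lambda^p\Theta_p(\Lambda)$. Take expectations and let
$\e\to0$.
\end{proof}

\section{Truncation and Subharmonic Functions}\label{s3}
\subsubsection*{Analytic Truncation}
The next lemma is the known analytic cut-off of Bourgain \cite{b2}, in the
form used by Kislyakov \cite{kis}. We give the proof, since its explicit
formula shows that $g$ depends measurably on $h$ and $\lambda$.

\begin{lemma}\label{cut}
Let $0<p<2$, $h\in H^1_0\cap L^p$ and $\lambda\ge0$. There is
$g\in H^\infty_0$ with
$$|g|\le C\min(|h|,\lambda),\qquad
\int_\bT|h-g|^pdm\le C\int_{\{|h|>\lambda\}}|h|^pdm .$$
\end{lemma}
\begin{proof}
For $\lambda=0$ take $g=0$. Otherwise we may assume $\lambda=1$. Put
$\alpha=\max(1,|h|^{p/2})$ and $w=1/(\alpha+iH\alpha)$, where $H$ is the
Hilbert transform. Then $w\in H^\infty$, $|w|\le1/\alpha$, $|1-w|\le1$, and
$$\|1-w\|_2^2\le\|\alpha-1+iH\alpha\|_2^2\le2\int_{\{|h|>1\}}|h|^pdm .$$
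Fix an integer $l\ge2/p$ and put $\Phi=(1-(1-w)^l)^l$. Then
$|\Phi|\le C|w|^l\le C\min(1,1/|h|)$ and $|1-\Phi|^p\le C|1-w|^2$. Take
$g=h\Phi$, and estimate $|h-g|^p$ by $C|h|^p$ on $\{|h|>1\}$ and by
$C|1-w|^2$ elsewhere.
\end{proof}

\begin{theor}\label{split}
Let $0<p<2$. Every Hardy martingale $F$ is a sum $G+B$ of Hardy martingales
with $\|G\|_{\cP_p}+\|B\|_{\cA_p}\le C\|N(F)\|_p$.
\end{theor}
\begin{proof}
The levels $\lambda_k(x)=[(f_1^x,\dots,f_k^x)]$ are $\cF_{k-1}$ measurable and
increase to $\lambda_n=N(F)$. Let $\Delta G_k(x_1,\dots,x_{k-1},\cdot)$ be the
truncation of $f_k^x$ at level $\lambda_k(x)$ given by Lemma \ref{cut}, and
put $B=F-G$. Fix $x$. We omit the indices with $\lambda_k=0$, since for them
$f_k^x=0$. With $e_k=\int\phi_p(f_k^x/\lambda_k)\,dm$ we have
$$\bE_{k-1}|\Delta G_k|^2\le C\lambda_k^2e_k,\qquad
\bE_{k-1}|\Delta B_k|^p\le C\lambda_k^pe_k .$$
Let $I_j=\{k:2^{j-1}<\lambda_k\le2^j\}$. The definition of $\lambda_k$ for the
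largest $k\in I_j$ gives
$$\sum_{k\in I_j}e_k\le C\sum_{k\in I_j}\int_\bT\phi_p(2^{-j}f_k^x)\,dm\le C .$$
Summing a geometric series, we get $\sum\lambda_k^re_k\le C\lambda_n^r$ for
$r=2$ and $r=p$. Integration in $x$ finishes the proof.
\end{proof}

Consequently, for all Hardy martingales and all $0<p<\infty$,
\begin{equation}\label{equiv}
c\|F\|_p\le\|N(F)\|_p\le C\|F\|_p .
\end{equation}
For $p\ge2$ this is \eqref{highN}. For $p<2$ the left inequality follows from
Theorem \ref{split} and \eqref{low}. The right one follows from Theorem
\ref{orlicz} with $F'=0$, and from Doob's inequality for the submartingale
$|F_k|^{p/2}$.

\subsubsection*{Distance to Functions with Finitely Many Values}
\begin{prop}\label{finite}
If $h\in H^1_0\cap L^p$ and the measurable function $s$ takes at most $J$
values, then
$$\int_\bT\phi_p(h)\,dm\le2\int_\bT\phi_p\big(e^{CJ}(h-s)\big)\,dm .$$
\end{prop}
\begin{proof}
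Put $\gamma(v)=-\log(2|v|)-\frac12+2|v|^2$ for $|v|<\frac12$, and $\gamma=0$
elsewhere. Then $\gamma\ge0$, $\gamma$ is $C^1$ off the origin, and
$\nabla^2\gamma=-2\pi\delta_0+8\cdot1_{\{|v|<1/2\}}$. Let $a_j$ be the nonzero
values of $s$, and define
$$U(w)=\phi_p(w)-\frac\eta J\sum_j\phi_p(a_j)\,\gamma\Big(\frac w{a_j}-1\Big).$$
By \eqref{lap}, $\nabla^2\phi_p(w)\ge c\,\phi_p(a_j)/|a_j|^2$ for
$|w-a_j|<|a_j|/2$. So $U$ is subharmonic if $\eta=\eta(p)>0$ is small.
Moreover $U(0)=0$ and $U\le\phi_p$. If $\e=e^{-C'J}$ with $C'=C'(p)$ large,
then $U\le-\phi_p$ on each disk $|w-a_j|\le\e|a_j|$.

Let $A=\{|h-s|<\e|h|/2\}$. On $A$ we have $|h-s|<\e|s|$, hence
$U(h)\le-\phi_p(h)$. Thus \eqref{sub} gives
$\int_A\phi_p(h)\,dm\le\int_{\bT\setminus A}\phi_p(h)\,dm$. It remains to note
that $|h|\le2|h-s|/\e$ outside $A$.
\end{proof}

\section{Davis and Garsia Inequalities}\label{s4}
\subsubsection*{Product Perturbations}
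\begin{theor}\label{main}
Let $0<p<\infty$ and let $\cD$ be a product sigma-algebra.
\begin{enumerate}
\item Suppose that $K_p(\cD)<\infty$. For every Hardy martingale $F$ and every
$D\in L^p(\cD)$,
\begin{equation}\label{dist}
\|F\|_p\le CK_p(\cD)\|F-D\|_p .
\end{equation}
If $p<2$, then $F=G+B$ with Hardy martingales $G,B$ that depend only on $F$
and $p$ and satisfy
\begin{equation}\label{dgi}
\|G\|_{\cP_p}+\|B\|_{\cA_p}\le CK_p(\cD)\|F-D\|_p .
\end{equation}
\item Conversely, if \eqref{dist} or \eqref{dgi} holds for all $F,D$ with a
constant $A$ in place of $CK_p(\cD)$, then $K_p(\cD)\le CA$. Here $G$ and $B$
may depend on $D$.
\item If each $\cS_k$ is generated by a partition into at most $J$ sets, then
$K_p(\cD)\le e^{CJ}$.
\end{enumerate}
\end{theor}
We derive the theorem from an estimate that needs no hypothesis on $\cD$. Put
$$N_\cD(F)(x)=\inf\big\{[(f_k^x-s_k)]:s_k\in L^p(\cS_k)\big\}.$$
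This function is measurable, because the spaces $L^p(\cS_k)$ are separable.

\begin{prop}\label{free}
For every product sigma-algebra $\cD$, every Hardy martingale $F$ and every
$D\in L^p(\cD)$ we have $\|N_\cD(F)\|_p\le C\|F-D\|_p$.
\end{prop}
\begin{proof}
Let $X_k=F_k(x)-F_k(x')$. Then $\|N(X)\|_p\le C\|F-D\|_p$. For $p<2$ this
follows from Theorems \ref{maximal} and \ref{orlicz}. For $p\ge2$ it follows
from \eqref{highN} and $X_n=(F-D)(x)-(F-D)(x')$. So it suffices to show that
$N_\cD(F)(x)\le CN(X)(x,x')$ almost surely.

Fix $(x,x')$ and $\lambda>N(X)(x,x')$. Put $h_k=f_k^x/\lambda$ and
$h_k'=f_k^{x'}/\lambda$. The numbers
$$\theta_k=\int\phi_p\big(h_k(\zeta)-h'_k(\zeta')\big)\,d\mu_k$$
satisfy $\sum\theta_k\le1$. Fix $k$, and for $b\in\bC$ let
$e_b(\omega)=\int\phi_p(h_k-b)\,dm^k_\omega$. This function is $\cS_k$
measurable and integrable in $\omega$. For almost every $\omega$ it is
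continuous in $b$. By the definition of $\mu_k$,
$$\int_\bT\inf_be_b\,dm\le\theta_k ,$$
and the infimum may be taken over a countable dense set. By dominated
convergence there are finitely many $b_i$ with
$\int\min_ie_{b_i}\,dm\le\theta_k+1/n$. Let $s_k(\omega)$ be the first $b_i$
at which the minimum is attained. Then $s_k$ is $\cS_k$ measurable and
$$\int_\bT\phi_p(h_k-s_k)\,dm=\int_\bT\min_ie_{b_i}\,dm .$$
The sum of these integrals over $k$ is at most $2$. By \eqref{phi},
$[(f_k^x-\lambda s_k)]\le C\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1.} For $v_1,\dots,v_n\in L^p(\bT)$ there is $b\in\bC$ with
\begin{equation}\label{indep}
\Big\|\sum v_k(x_k)-b\Big\|_p\le C\,[(v_k)] .
\end{equation}
To see this, assume $[(v_k)]=1$. If $p\ge2$, subtract the means and use
\eqref{high}. If $p<2$, write $v_k=v_k'+v_k''$ with
$v_k'=v_k1_{\{|v_k|\le1\}}$. Then
$\sum\|v_k'\|_2^2+\sum\|v_k''\|_p^p\le C$. After centering, $\sum v_k'(x_k)$
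has $L^2$ norm at most $C$. For $\sum v_k''(x_k)$ use the $p$-triangle
inequality if $p\le1$. If $p>1$, center it and use the $\cA_p$ bound in
\eqref{low}.

\emph{Step 2.} Let $h_k\in H^1_0\cap L^p$ and $s_k\in L^p(\cS_k)$. For the
Hardy martingale $\sum h_k(x_k)$ the functional $N$ is the constant $[(h_k)]$.
Apply \eqref{equiv}, then \eqref{K}, then \eqref{indep} with $v_k=h_k-s_k$.
The constant $b$ may be added to $s_1$. We obtain
$$[(h_k)]\le C\Big\|\sum h_k(x_k)\Big\|_p\le CK_p(\cD)\,[(h_k-s_k)] .$$
Taking $h_k=f_k^x$ for fixed $x$ gives $N(F)\le CK_p(\cD)N_\cD(F)$ pointwise.
By Proposition \ref{free},
$$\|N(F)\|_p\le CK_p(\cD)\|F-D\|_p .$$
Now \eqref{equiv} gives \eqref{dist}, and Theorem \ref{split} gives \eqref{dgi}.

\emph{Step 3.} By \eqref{low}, inequality \eqref{dgi} implies \eqref{dist} up
to a factor $C$. Since \eqref{K} is a special case of \eqref{dist}, the second
assertion follows.

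\emph{Step 4.} Under the hypothesis of the third assertion, Proposition
\ref{finite} and \eqref{phi} give $N(F)\le e^{CJ}N_\cD(F)$. Proposition
\ref{free} and \eqref{equiv} then give $\|F\|_p\le e^{CJ}\|F-D\|_p$, with a
larger $C$. This contains \eqref{K}.
\end{proof}

\paragraph{Remarks:}
\begin{enumerate}
\item In the dyadic case with $p=1$ one may keep \eqref{old1}, with a larger
$C_0$, along with \eqref{dgi}. Let $F=G^0+B^0$ be the splitting of \cite{m2}.
In the proof of Theorem \ref{split} truncate at the level
$\min(\lambda_k,2C_0|F_{k-1}-D_{k-1}|)$. The estimate for $G$ is unchanged.
The bound for $\|B\|_{\cA_1}$ grows by at most $C\|B^0\|_{\cA_1}$, because
$|\Delta F_k|\le2|\Delta B_k^0|$ wherever
$|\Delta F_k|>2C_0|F_{k-1}-D_{k-1}|$.
\item The dyadic distance estimate fails for $p=\infty$. Let $\e=n^{-1/2}$.
Let $g$ be the outer function with $|g|=\e^{\sigma}$ and $g(0)=1$, and let
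$I_k$ be the indicator of $\{\sigma_j=1\text{ for all }j<k\}$. Put
$F=\sum_{k\le n}I_k(1-g(x_k))$ and $D=\sum_{k\le n}I_k$. Then
$\|F-D\|_\infty\le n\e+1/\e=2\sqrt n$, while $\|F\|_\infty\ge n-\sqrt n$.
\item Inequality \eqref{dgi} does not extend to the regular martingales of
\cite{m2}, where $\Delta D_k=d_{k-1}\sigma_k$ and $d_{k-1}$ is only
$\cF_{k-1}$ measurable. With $\e=n^{-1/2}$ consider
$$Z=\prod_{j\le n}(1+\e x_{2j-1})(1+\sigma_{2j}),\qquad\|Z\|_1\le\sqrt e .$$
The differences of odd index form a Hardy martingale $F$, and $D=F-Z$ is
regular. The sets
$\{\sigma_2=\dots=\sigma_{2j-2}=1,\ \sigma_{2j}=-1\}$ are disjoint, and the
integral of $|\Delta F_{2j-1}|$ over the $j$-th one is at least $\e/2$. Hence
$\|F\|_{H^1}\ge\sqrt n/2$. By \eqref{low} this rules out \eqref{dgi} for $p=1$.
\end{enumerate}

\subsubsection*{The Embedding Theorem for $0<p\le1$}
\begin{theor}\label{embed}
Let $0<p\le1$. There are a diffuse sigma-algebra $\Sigma$ on $\bT$ and a set
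$S\in\Sigma$ with $m(S)\ge1/2$ such that every $g\in L^p(\Sigma)$ supported in
$S$ satisfies
$$\|g\|_p\le C\|g-f\|_p,\qquad f\in H^p_0(\bT).$$
In particular, $L^p$ is isomorphic to a subspace of $L^p/H^p_0$.
\end{theor}
The passage from $\bT^\bN$ to $\bT$ in \cite{b1,m2} uses convolution with
products of Fej\'er kernels, which is not bounded on $L^p$ for $p<1$. We use
an analytic change of variables instead, an idea that goes back to Maurey
\cite{mau}. We arrange that an inner function of each coordinate can be read
off, approximately, from the new variable.

\begin{lemma}\label{transfer}
Let $0<\e_k\le1/3$ for $k\ge2$. There are positive integers $n_k$ with
$4n_k\mid n_{k+1}$, inner functions $\vartheta_k$ with $\vartheta_k(0)=0$, and
a measure preserving map $\Psi:\bT^\bN\to\bT$ such that
\begin{equation}\label{read}
\|\Psi^{n_k}-\vartheta_k(x_k)\|_2\le5\e_k,\qquad k\ge2 .
\end{equation}
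Moreover, for each analytic polynomial $f$ with $f(0)=0$, the function
$f(\Psi)$ is the almost sure limit of a uniformly bounded sequence of Hardy
martingales.
\end{lemma}
\begin{proof}
\emph{Step 1.} Let $U_k$ be a finite $\e_k$-net in $\bT$. Let $\vartheta_k$ be
a universal covering map from the unit disk onto the disk with the points
$-\e_ku$, $u\in U_k$, removed, normalized by $\vartheta_k(0)=0$. Its radial
limits lie in the boundary of the image, and each removed point is attained
only on a null set. So $\vartheta_k$ is inner. For $u\in U_k$ the function
$$\vartheta_{k,u}=\frac{\vartheta_k+\e_ku}{1+\e_k\bar u\,\vartheta_k}$$
is inner and has no zeros. It satisfies $\vartheta_{k,u}(0)=\e_ku$ and
$|\vartheta_{k,u}-\vartheta_k|\le3\e_k$.

\emph{Step 2.} Choose the $n_k$ with $4n_k\mid n_{k+1}$, increasing so fast
that the numbers $r_k=\prod_{j>k}\e_j^{1/n_j}$ are positive and
$2-2r_k^{n_k}\le\e_k^2$ for $k\ge2$. Let $\rho_{k,u}$ be the analytic
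$n_k$-th root of $\vartheta_{k,u}/(\e_ku)$ with $\rho_{k,u}(0)=1$. Define
$$\Psi_1=r_1x_1,\qquad\Psi_k=\Psi_{k-1}\,\rho_{k,u}(x_k),$$
where $u=u(x_1,\dots,x_{k-1})$ is the first point of $U_k$ within distance
$\e_k$ of $(\Psi_{k-1}/r_{k-1})^{n_k}$. By induction $|\Psi_k|=r_k$ almost
surely, and $(f(\Psi_k))_{k\le n}$ is a Hardy martingale for $f$ as in the
statement. Hence $\Psi_k$ converges almost surely to a unimodular $\Psi$, and
$\bE\Psi^j=0$ for $j\ge1$. So $\Psi$ has law $m$.

\emph{Step 3.} We have
$(\Psi_k/r_k)^{n_k}=(\Psi_{k-1}/r_{k-1})^{n_k}\,\bar u\,\vartheta_{k,u}(x_k)$,
which differs from $\vartheta_k(x_k)$ by at most $4\e_k$. Since
$\bE_k\Psi^{n_k}=\Psi_k^{n_k}$,
$$\|\Psi^{n_k}-(\Psi_k/r_k)^{n_k}\|_2^2=2-2r_k^{n_k}\le\e_k^2 .$$
These two estimates give \eqref{read}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
By Theorem \ref{main} there is $A=A(p)\ge1$ such that
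$\|D\|_p^p\le A\|D-F\|_p^p$ whenever every $\cS_k$ is generated by a single
set. Put $\eta=1/(4A)$. Apply Lemma \ref{transfer} with
$\sum(\sqrt{\e_k}+25\e_k)\le\eta^2$, and define the random sign sequences
$$\alpha=\big(\sigma(\vartheta_k(x_k))\big)_{k\ge2},\qquad
\beta=R(\Psi),\quad\text{where }R(z)=\big(\sigma(z^{n_k})\big)_{k\ge2}.$$
Each $\vartheta_k(x_k)$ has law $m$, and $4n_k\mid n_{k+1}$. So both $\alpha$
and $\beta$ have the uniform law $\nu$ on sign sequences. By \eqref{read} and
Chebyshev's inequality, $\bP(\alpha_k\ne\beta_k)\le\sqrt{\e_k}+25\e_k$. Hence
$\bP(\alpha\ne\beta)\le\eta^2$, and the set
$$E=\{a:\bP(\alpha\ne\beta\mid\alpha=a)\le\eta\}$$
has $\nu(E)\ge1-\eta$.

Let $v\in L^p(\nu)$ vanish off $E$. The functions $|v(\alpha)|^p$ and
$|v(\beta)|^p$ have the same expectation and agree on $\{\alpha=\beta\}$.
Therefore
$$\|v(\alpha)-v(\beta)\|_p^p\le
2\,\bE\big(1_{\{\alpha\ne\beta\}}|v(\alpha)|^p\big)\le2\eta\|v\|_p^p .$$
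Let $\cS_1$ be trivial, and let $\cS_k$ be generated by
$\sigma\circ\vartheta_k$ for $k\ge2$. Then $v(\alpha)\in L^p(\cD)$. For an
analytic polynomial $f$ with $f(0)=0$, the distance estimate and bounded
convergence give
$$\|v\|_p^p\le A\|v(\alpha)-f(\Psi)\|_p^p
\le A\|v\circ R-f\|_{L^p(\bT)}^p+\tfrac12\|v\|_p^p .$$
Such polynomials are dense in $H^p_0$. The theorem follows with $\Sigma$
generated by $R$ and $S=R^{-1}(E)$.
\end{proof}

\section{Appendix. Single Coordinates Do Not Suffice}
\begin{theor}\label{counter}
There are a constant $A$ and finite sigma-algebras $\cS_k$ such that
\begin{equation}\label{single}
\|h\|_1\le A\|h-s\|_1,\qquad h\in H^1_0,\quad s\in L^1(\cS_k),\quad k\in\bN,
\end{equation}
while their product satisfies $K_1(\cD)=\infty$.
\end{theor}
\begin{proof}
Put $q=3/2$. The constants $c,C$ in this proof are absolute.

\emph{Step 1.} If a sigma-algebra $\cS$ occurs infinitely often among the
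$\cS_k$ and $K_1(\cD)<\infty$, then
\begin{equation}\label{stable}
\|h\|_q\le K_1(\cD)\|h-s\|_q,\qquad h\in H^\infty_0,\quad s\in L^\infty(\cS).
\end{equation}
Indeed, let $\theta_k$ be independent copies of a rotation invariant complex
$q$-stable variable, so that $\bE|\sum\theta_ka_k|=c(\sum|a_k|^q)^{1/q}$.
Apply \eqref{K} to $\theta_kh$ and $\theta_ks$ in $n$ coordinates with
$\cS_k=\cS$. Integrate in $\theta$, divide by $n^{1/q}$, and use the law of
large numbers.

It therefore suffices to find, for each large $L$, a finite $\cS$ that
satisfies \eqref{single} with an absolute constant, and for which the constant
in \eqref{stable} must be at least $cL^{1/q}$. We then list each of these
sigma-algebras infinitely often. We construct them on $\bT^5$ first.

\emph{Step 2.} Let $t=t(x_1)\ge0$ have density $qe^{-qt}$ and let
$r=r(x_3)\in[0,1]$ have density $2r$. We choose both functions continuous
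except at one point. Let $\chi=1_{\{\Re x_4>0\}}$. Define two random points of
the cylinder $\Gamma=\bC/2\pi i\mathbb Z$ by
$$W=t+\log x_2,\qquad\widetilde W=W+\chi\,r\,x_5 .$$
Partition $\{w\in\Gamma:2\le\Re w<L\}$ into finitely many rectangles, on each
of which $e^w$ oscillates by at most $1$. Let $V$ be the finite dimensional
space of all $s=b+\psi(\widetilde W)$, where $b\in\bC$ and $\psi$ is constant
on each rectangle and vanishes elsewhere. We claim that
\begin{equation}\label{tests}
\|s\|_1\le C\ell(s),\qquad
\ell(s)=|\bE s|+\bE|\bE_3(sx_4)|+\bE|\bE_4(sx_5)|,\qquad s\in V .
\end{equation}
Put $M_r(w)=\int\psi(w+r\zeta)\,dm(\zeta)$ and
$Q_r(w)=\int\psi(w+r\zeta)\zeta\,dm(\zeta)$. Then
$$\bE_3(sx_4)=\frac{M_r(W)-\psi(W)}\pi,\qquad\bE_4(sx_5)=\chi\,Q_r(W).$$
Let $u$ be the convolution of $\psi$ with the probability density
$\frac2\pi(1-|v|^2)_+$. It is a $C^1$ function with compact support in
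$\{\Re w\ge1\}$. In polar coordinates,
$$u=\int_0^12(1-r^2)M_r\;2r\,dr,\qquad
\bar\partial u=\int_0^12r\,Q_r\;2r\,dr .$$
Consequently
\begin{equation}\label{smooth}
\bE|u(W)-\psi(W)|+\bE|\bar\partial u(W)|\le C\ell(s).
\end{equation}
The kernel $\kappa(w)=e^{2w}/(\pi(e^w-1))$ satisfies
$\bar\partial\kappa=\delta_0$ on $\Gamma$, so $u=\kappa*\bar\partial u$.
Since $1<q<2$, the function $|\kappa(w)|e^{-q\Re w}$ is integrable over
$\Gamma$. On the support of $u$ the density of $W$ is a constant multiple of
$e^{-q\Re w}$. Fubini's theorem therefore gives
$\bE|u(W)|\le C\bE|\bar\partial u(W)|$, and by \eqref{smooth},
$\bE|\psi(W)|\le C\ell(s)$. Comparing densities, we see that
$\bE|\psi(\widetilde W)|\le e^q\bE|\psi(W)|$. Finally
$|b|\le|\bE s|+\bE|\psi(\widetilde W)|$. This proves \eqref{tests}.

\emph{Step 3.} Consider
$$F=1_{\{t<L\}}e^{\widetilde W}=1_{\{t<L\}}e^t\,x_2\exp(\chi rx_5).$$
Every multi-index in its spectrum is nonzero, and its last nonzero entry is
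positive. We have $\|F\|_q^q\ge cL$. Choose $\psi$ with $|\psi(w)-e^w|\le1$ on
the rectangles, and put $s_0=\psi(\widetilde W)$. Then $|F-s_0|\le1$ unless
$t\le3$ or $|t-L|\le1$, and always $|F-s_0|\le Ce^t$. Hence
$\|F-s_0\|_q\le C$. A suitable Fej\'er mean $P$ of $F$ has the same spectral
property and satisfies
\begin{equation}\label{bad}
\|P\|_q\ge cL^{1/q},\qquad\|P-s_0\|_q\le C .
\end{equation}

\emph{Step 4.} Let $j_n(z)=(z^n,z^{n^2},\dots,z^{n^5})$. The images of $m$
under $j_n$ converge weakly to Haar measure on $\bT^5$. So
$\int g\circ j_n\,dm\to\bE g$ for every bounded Borel function $g$ that is
continuous almost everywhere. The elements of $V$ are of this kind. The
functions $s\circ j_n$, $s\in V$, are exactly the measurable functions of a
finite sigma-algebra $\cS(n)$ on $\bT$.

Let $k\in\{4,5\}$ and let $a$ be a trigonometric polynomial in
$x_1,\dots,x_{k-1}$ with $|a|\le1$. For large $n$ the function
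$(ax_k)\circ j_n$ is an analytic polynomial. It therefore annihilates $H^1_0$,
as does the constant $1$. Since $\bE|\bE_{k-1}(sx_k)|=\sup_a|\bE(sax_k)|$, we
get from \eqref{tests} that
$$\liminf_{n\to\infty}\ \inf_{h\in H^1_0}\|s\circ j_n-h\|_1
\ge\tfrac13\ell(s)\ge c\|s\|_1=c\lim_{n\to\infty}\|s\circ j_n\|_1,
\qquad s\in V .$$
The two expressions depending on $n$ are $1$-Lipschitz in $s$ for the supremum
norm. The unit sphere of $V$ is compact, and $\|\cdot\|_1$ is a norm on $V$.
Thus for all large $n$,
$$\|s\circ j_n\|_1\le C\|s\circ j_n-h\|_1,\qquad s\in V,\quad h\in H^1_0 .$$
By the triangle inequality $\cS(n)$ satisfies \eqref{single}. Also, for large
$n$ we have $P\circ j_n\in H^\infty_0$, and \eqref{bad} holds, with other
absolute constants, for $P\circ j_n$ and $s_0\circ j_n$. So $\cS(n)$ has the
properties required in Step 1.
\end{proof}

\end{document}
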